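\documentclass{amsart}

\usepackage{amssymb,amsbsy,mathtools}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\sq[1]{\lvert\mkern-2mu\lvert\mkern-2mu\lvert#1\rvert\mkern-2mu\rvert\mkern-2mu\rvert}
\newcommand\mat[1]{\boldsymbol{#1}}
\newcommand\arr[1]{\boldsymbol{\dot{#1}}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\1{\mathbf{1}}
\newcommand\D{\mathcal{D}}
\newcommand\s{\mathcal{S}}
\newcommand\HH{\mathcal{H}}
\newcommand\Ran{\mathcal{R}}
\newcommand\Ext{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of bounds on layer potentials]
{A short proof of the square-function bounds on higher order layer potentials}
\author{Claude}
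\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the square-function estimates of Barton, Hofmann and Mayboroda for layer potentials with rough inputs, for elliptic operators of any even order with bounded measurable $t$-independent coefficients. The Fourier transform in $t$ reduces these estimates to a single bound on a family of Hodge projections, and a matrix recursion on dyadic cubes replaces the usual stopping time argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider elliptic operators in $\R^{n+1}$ of the form
\begin{equation}\label{eqn:L}
Lu=(-1)^m\sum_{\abs\alpha=\abs\beta=m}\partial^\alpha(A_{\alpha\beta}\,\partial^\beta u),
\end{equation}
whose coefficients are complex, bounded, measurable and $t$-independent:
\begin{equation}\label{eqn:t-independent}
\mat A(x,t)=\mat A(x),\qquad x\in\R^n,\ t\in\R.
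\end{equation}
Layer potentials provide candidate solutions to the Dirichlet problem
\begin{equation*}
Lu=0\text{ in }\R^{n+1}_+,\qquad \nabla^{m-1}u=\arr f\text{ on }\partial\R^{n+1}_+,
\end{equation*}
and to the corresponding Neumann problem. In order to use them with $L^2$ data one must first bound them. Barton, Hofmann and Mayboroda did so in the two papers \cite{BarHM17,BarHM19}. Our purpose is to give a much shorter proof of their bounds.

\subsection{Layer potentials for second order operators}

When $m=1$, the single and double layer potentials are the boundary integrals whose kernels are the fundamental solution and its conormal derivative. For real symmetric $t$-independent coefficients and their small complex perturbations, $L^2$ bounds were proven in \cite{AlfAAHK11}. Ros\'en \cite{Ros13} treated general complex systems, under an accretivity condition on horizontal slices, by identifying the potentials with functions of a first order operator. These functions are bounded by the quadratic estimate of \cite{AxeKM06}, of which a direct proof is given in \cite{AusAM10}; see also \cite{AusS16}. Grau de la Herr\'an and Hofmann \cite{GraH16} found another proof, based on a local $Tb$ theorem, for equations with H\"older continuous solutions. Both approaches draw on the solution of the Kato square root problem \cite{AusHLMT02}.

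\subsection{Bounds on higher order layer potentials: the main results}

We will prove the following theorem, which is the main result of \cite{BarHM19} (Theorem~1.6 there). The notation is explained in Section~\ref{sec:dfn}.

\begin{thm}\label{thm:rough}
Let $m,n\geq1$, and let $L$ be given by formula~\eqref{eqn:L}, where $\mat A$ satisfies the condition \eqref{eqn:t-independent} and the ellipticity bounds~\eqref{eqn:elliptic}.
If $\varphi\in C_0^\infty(\R^{n+1})$ and $\arr f=\Tr_{m-1}\varphi$, then
\begin{equation}\label{eqn:D:rough}
\int_{\R^n}\int_{-\infty}^\infty\abs{\nabla^m\D^{\mat A}\arr f(x,t)}^2\,\abs t\,dt\,dx\leq C\norm{\arr f}_{L^2(\R^n)}^2 .
\end{equation}
The single layer potential has an extension to all arrays $\arr g\in\dot W^2_{-1}(\R^n)$, and
\begin{equation}\label{eqn:S:rough}
\int_{\R^n}\int_{-\infty}^\infty\abs{\nabla^m\s^L\arr g(x,t)}^2\,\abs t\,dt\,dx\leq C\norm{\arr g}_{\dot W^2_{-1}(\R^n)}^2 .
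\end{equation}
The constant $C$ depends only on $m$, $n$, $\lambda$ and $\Lambda$.
\end{thm}

The proof in \cite{BarHM19} starts from the following bounds of \cite{BarHM17} for smoother inputs. We do not use them, and they come out of our argument at the same time as Theorem~\ref{thm:rough}.

\begin{thm}\label{thm:regular}
Let $L$ and $\arr f$ be as in Theorem~\ref{thm:rough}. Then $\s^L$ has an extension to all $\arr g\in L^2(\R^n)$, and
\begin{align}
\label{eqn:D:regular}
\int_{\R^n}\int_{-\infty}^\infty\abs{\nabla^m\partial_t\D^{\mat A}\arr f(x,t)}^2\,\abs t\,dt\,dx&\leq C\norm{\nabla\arr f}_{L^2(\R^n)}^2,\\
\label{eqn:S:regular}
\int_{\R^n}\int_{-\infty}^\infty\abs{\nabla^m\partial_t\s^L\arr g(x,t)}^2\,\abs t\,dt\,dx&\leq C\norm{\arr g}_{L^2(\R^n)}^2 .
\end{align}
\end{thm}

The supplementary $L^p$ and Carleson estimates of \cite[Theorem~1.13]{BarHM19} are not considered here.

\subsection{The method of proof and its sources}

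For $m\geq2$, the only earlier proof of Theorem~\ref{thm:rough} that we know is that of \cite{BarHM19}. Besides Theorem~\ref{thm:regular}, which itself rests on the $Tb$ theorem of \cite{GraH16}, it uses the fundamental solution and interior estimates of \cite{Bar16}, a reduction to operators of very high order, and the main lemmas of the solution of the higher order Kato problem \cite{AusHMT01}. None of these is needed below. We use only elementary Fourier analysis, the Lax--Milgram lemma, and Carleson's lemma for dyadic cubes. There are three steps.

First, the Fourier transform in $t$ turns both potentials into expressions involving one family of projections $Z_\tau$ on $L^2(\R^n)$, and it turns the weight $\abs t$ into half a derivative in~$\tau$. The dependence of $Z_\tau$ on $\tau$ is governed by the identity $Z_\tau Z_\sigma=Z_\tau$ and by a Fourier multiplier that does not involve~$\mat A$. In this way all four bounds reduce to one square-function estimate, Theorem~\ref{thm:square}.

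Second, we reduce that estimate to a Carleson condition and construct test functions. Here we follow the pattern of the proof of the Kato conjecture, and our closest model is \cite[Section~3]{AusAM10}. The principal part approximation (Lemma~\ref{lem:principal}) goes back to Coifman and Meyer and was developed in \cite{AusT98,AxeKM06}. Our test functions (Lemma~\ref{lem:test}) are a version of the resolvent test functions of \cite{HofM02,AusHLMT02}. We also use the exponential weights of Davies \cite{Dav95} and the argument of C\'ea's lemma \cite{Cea64}. Transforming in a variable on which the coefficients do not depend is a standard device; see \cite{CasRS15} for an application to parabolic layer potentials.

Third, we pass from the test functions to the Carleson condition (Lemma~\ref{lem:recursion}). Statements of this kind are known. They are proven by a decomposition into cones followed by a stopping time argument, as in \cite{AusHLMT02,AusHMT01,AusAM10} and recently in \cite{Nys26}. We use instead a recursion for positive matrices and a telescoping sum. The recursion is a matrix form of the series and parallel laws used to compute capacities on trees (see \cite{ArcRSW14}), and the telescoping is in the spirit of Treil and Volberg's work on matrix weights \cite{TreV97}. We have not found this proof, or the reduction in the first step, in the literature.

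\section{Definitions}\label{sec:dfn}

The letter $C$ denotes constants that depend only on $m$, $n$, $\lambda$ and $\Lambda$. Other dependencies are shown by subscripts.

\subsection{Multiindices, arrays and norms}

Let $N$ be the number of multiindices $\alpha\in(\mathbb N_0)^{n+1}$ of length~$m$. We regard $\nabla^mu=(\partial^\alpha u)_{\abs\alpha=m}$ as taking values in $\CC^N$, with standard basis $(\arr e_\alpha)$, and $\mat A$ as an $N\times N$ matrix. The unit multiindices are $\vec e_1,\dots,\vec e_{n+1}$. Inner products are conjugate linear in the first argument.

A norm or inner product of functions without a subscript is that of $L^2(\R^n)$. For a family of functions $h_\tau$ indexed by real $\tau\neq0$, we write
\begin{equation*}
\sq{h_\tau}^2=\int_{-\infty}^\infty\norm{h_\tau}^2\,\frac{d\tau}{\abs\tau}.
\end{equation*}
We let $\widehat h(\xi)$ be the unitary Fourier transform in $x\in\R^n$, and we let $\abs D$ be the Fourier multiplier with symbol $\abs\xi$. The Fourier transform in $t$ is
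$\widetilde w(\tau)=\int e^{-it\tau}w(\,\cdot\,,t)\,dt$.

\subsection{Elliptic operators and the Newton potential}

As usual, $W^2_m$ is the Sobolev space, and $\dot W^2_m$ is its homogeneous version, normed by $\norm{\nabla^mu}_{L^2}$. We assume that there are $\lambda,\Lambda>0$ such that
\begin{equation}\label{eqn:elliptic}
\norm{\mat A}_{L^\infty}\leq\Lambda,\qquad
\re\langle\nabla^m\varphi,\mat A\nabla^m\varphi\rangle_{\R^{n+1}}\geq\lambda\norm{\nabla^m\varphi}^2_{L^2(\R^{n+1})}
\end{equation}
for all $\varphi\in\dot W^2_m(\R^{n+1})$. The Newton potential of $H\in L^2(\R^{n+1};\CC^N)$ is the unique $\Pi^LH\in\dot W^2_m(\R^{n+1})$ for which $H-\mat A\nabla^m\Pi^LH$ is orthogonal to $\nabla^m\varphi$ for every such~$\varphi$.

\subsection{Boundary data and layer potentials}

We use the definitions of \cite{BarHM19}. Let $\Tr_{m-1}F=(\partial^\gamma F(\,\cdot\,,0))_{\abs\gamma=m-1}$, and let $\1_+$ denote extension by zero from $\R^{n+1}_+$. If $F\in\dot W^2_m(\R^{n+1}_+)$ and $\Tr_{m-1}F=\arr f$, then
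\begin{equation}\label{dfn:D}
\D^{\mat A}\arr f=-\1_+F+\Pi^L(\1_+\mat A\nabla^mF).
\end{equation}
Any such $F$ may be used, because if $\Tr_{m-1}F=0$ then $\1_+\nabla^mF$ is the $m$th gradient of an element of $\dot W^2_m(\R^{n+1})$.

If $\arr g=(g_\gamma)_{\abs\gamma=m-1}$ is a bounded functional on the traces of $\dot W^2_m(\R^{n+1})$, then
\begin{equation}\label{dfn:S}
\s^L\arr g=\Pi^L(\1_+G),
\end{equation}
where $G\in L^2(\R^{n+1}_+;\CC^N)$ is any array such that
\begin{equation}\label{eqn:represent}
\langle\nabla^m\varphi,G\rangle_{\R^{n+1}_+}=\langle\Tr_{m-1}\varphi,\arr g\rangle
\end{equation}
for all $\varphi\in \dot W^2_m(\R^{n+1})$; by density it is enough to test with $\varphi\in C_0^\infty(\R^{n+1})$. The space $\dot W^2_{-1}(\R^n)$ is the dual of $\dot W^2_1(\R^n)$, and its norm is $\norm{\abs\xi^{-1}\widehat g}$. In Theorems~\ref{thm:rough} and~\ref{thm:regular}, derivatives are taken in the open set $t\neq0$.

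\section{Known results and preliminary arguments}

\subsection{Dyadic averages}

The letters $Q$ and $R$ denote dyadic cubes in $\R^n$. We write $\ell(Q)$ for the side length of $Q$ and $h_Q$ for the mean of $h$ over $Q$. Let
\begin{equation*}
\mathcal I(Q)=\{\tau\in\R:1\leq\abs\tau\,\ell(Q)<2\}.
\end{equation*}
For $\tau\neq0$, let $E_\tau h$ be the function equal to $h_Q$ on each $Q$ with $\tau\in\mathcal I(Q)$.

The following form of Carleson's lemma is classical (compare \cite[Section~II.2]{Ste93}). It holds because the left side is at most $C_0$ times the squared norm of the dyadic maximal function of~$h$.

\begin{lem}\label{lem:Carleson}
If $c_R\geq0$ and $\sum_{R\subseteq Q}c_R\abs R\leq C_0\abs Q$ for all $Q$, then
\begin{equation*}\sum_Rc_R\abs R\,\abs{h_R}^2\leq4C_0\norm h^2\qquad\text{for all }h\in L^2(\R^n).\end{equation*}
\end{lem}

We also need the familiar fact that step functions have some smoothness.

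\begin{lem}\label{lem:step}
If $h\in L^2(\R^n)$ is constant on each dyadic cube of side $\ell$, then $\norm{\abs\xi^{1/4}\widehat h}\leq C\ell^{-1/4}\norm h$. Consequently, for every $h\in L^2(\R^n)$,
\begin{equation}\label{eqn:E:high}
\norm{E_\tau h}\leq C\abs\tau^{1/4}\norm{\abs\xi^{-1/4}\widehat h}.
\end{equation}
\end{lem}

\begin{proof}
For such a step function, $h(x+y)=h(x)$ unless $x$ and $x+y$ are both within $\abs y$ of the boundaries of their cubes. Thus
$\norm{h(\,\cdot+y)-h}^2\leq C\min(1,\abs y/\ell)\norm h^2$.
Integrate against $\abs y^{-n-1/2}\,dy$. By Plancherel's theorem the left side becomes a constant times $\norm{\abs\xi^{1/4}\widehat h}^2$, and the first claim follows. The second follows from the first and the identity $\norm{E_\tau h}^2=\langle E_\tau h,h\rangle$.
\end{proof}

\subsection{The Fourier transform in the vertical variable}

For $\zeta\in\R^{n+1}\setminus\{0\}$, let $p(\zeta)$ be the orthogonal projection of $\CC^N$ onto the line spanned by $(\zeta^\alpha)_{\abs\alpha=m}$. The arrays $\nabla^m\varphi$, $\varphi\in\dot W^2_m(\R^{n+1})$, form the range of the Fourier multiplier on $L^2(\R^{n+1};\CC^N)$ with symbol~$p$.

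The function $p$ is smooth, even and homogeneous of degree zero. Hence $\abs{p(\zeta)-p(\zeta')}$ is at most $C$ times the sine of the angle between the lines $\R\zeta$ and $\R\zeta'$. In particular,
\begin{align}
\label{eqn:p:difference}
\abs{p(\xi,\tau)-p(\xi,\sigma)}&\leq C\,\delta_{\tau,\sigma}(\xi),
\qquad\text{where }\delta_{\tau,\sigma}(\xi)=\frac{\abs\xi\,\abs{\tau-\sigma}}{\abs{(\xi,\tau)}\,\abs{(\xi,\sigma)}},\\
\label{eqn:p:infinity}
\abs{p(\xi,\tau)-p(0,1)}&\leq C\min(1,\abs\xi/\abs\tau).
\end{align}

For $\tau\in\R$, let $\Ran_\tau\subset L^2(\R^n;\CC^N)$ be the range of the multiplier with symbol $p(\xi,\tau)$. Let $\nabla^m_\tau$ be the operator $\nabla^m$ with $\partial_t$ replaced by $i\tau$. Then $\Ran_\tau$ is the closure of $\nabla^m_\tau W^2_m(\R^n)$, and no closure is needed if $\tau\neq0$.

Apply the bound \eqref{eqn:elliptic} to $u(x)\,e^{i\tau t}\sqrt\varepsilon\,\chi(\varepsilon t)$, where $u\in W^2_m(\R^n)$ and $0\neq\chi\in C_0^\infty(\R)$, and let $\varepsilon\to0$. Since $\mat A$ is $t$-independent, we obtain
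\begin{equation}\label{eqn:elliptic:tau}
\re\langle U,\mat AU\rangle\geq\lambda\norm U^2\qquad\text{for all $\tau\in\R$ and $U\in\Ran_\tau$.}
\end{equation}

Let $\HH=L^2(\R^n;\CC^N\times\CC^N)$. By the bound \eqref{eqn:elliptic:tau} and the Lax--Milgram lemma, for each $(X,Y)\in\HH$ there is exactly one pair $(U,V)$ with
\begin{equation}\label{dfn:Z}
U\in\Ran_\tau,\qquad V\in\Ran_\tau^\perp,\qquad \mat AU+V=\mat AX+Y.
\end{equation}
We define $Z_\tau(X,Y)=(U,V)$. The operator $Z_\tau$ is a projection of $\HH$ onto $\Ran_\tau\times\Ran_\tau^\perp$, with norm at most~$C$. The orthogonal projection $P_\tau$ onto the same space is the multiplier with symbol $p(\xi,\tau)\oplus(I-p(\xi,\tau))$. We let $P_\infty$ be the constant matrix $p(0,1)\oplus(I-p(0,1))$.

\begin{lem}\label{lem:Z}
For all $\tau,\sigma\in\R$ and $h\in\HH$, we have $Z_\tau Z_\sigma=Z_\tau$ and
\begin{equation}\label{eqn:Cea}
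\norm{Z_\tau h-h}\leq C\norm{h-P_\tau h},\qquad
\norm{Z_\tau h-Z_\sigma h}\leq C\norm{(P_\tau-P_\sigma)Z_\sigma h}.
\end{equation}
Moreover, if $X,Y\in L^2(\R^{n+1};\CC^N)$ and $U=\nabla^m\Pi^L(\mat AX+Y)$, then for almost every $\tau$, $\widetilde U(\tau)$ is the first component of $Z_\tau(\widetilde X(\tau),\widetilde Y(\tau))$.
\end{lem}

\begin{proof}
The pair $Z_\tau(X,Y)$ depends only on $\mat AX+Y$, and $Z_\sigma$ does not change this sum. Thus $Z_\tau Z_\sigma=Z_\tau$. The first bound holds because $Z_\tau-I$ vanishes on the range of $P_\tau$. The second is the first applied to $Z_\sigma h=P_\sigma Z_\sigma h$.

For the last claim, $U$ lies in the range of the multiplier with symbol $p$, and $V=\mat AX+Y-\mat AU$ lies in its kernel. Multiplication by $\mat A$ commutes with the Fourier transform in~$t$. Hence the transforms of $U$, $V$, $X$ and $Y$ satisfy the conditions \eqref{dfn:Z} for almost every~$\tau$.
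\end{proof}

In particular, $Z_\tau$ is norm continuous in $\tau\neq0$, by the bound~\eqref{eqn:p:difference}.

\subsection{High and low frequencies}

For $\tau\neq0$, let $T_\tau$ be the multiplier with symbol $\1_{\{\abs\xi\leq\abs\tau\}}$, and let $\Psi_\tau=\tau\nabla(\tau^2-\Delta)^{-1}$. Both act on each component of a function on~$\R^n$. We have $\norm{\Psi_\tau h}=\norm{q_\tau\widehat h}$, where
\begin{equation}\label{eqn:q}
q_\tau(\xi)=\frac{\abs\tau\,\abs\xi}{\tau^2+\abs\xi^2}\geq\frac12\min\biggl(\frac{\abs\xi}{\abs\tau},\frac{\abs\tau}{\abs\xi}\biggr).
\end{equation}
Since $q_\tau\leq 1$ and $\int q_\tau(\xi)^2\,d\tau/\abs\tau=1$ for $\xi\neq0$, the operators $\Psi_\tau$ are contractions and
\begin{equation}\label{eqn:Psi}
\sq{\Psi_\tau h}=\norm h .
\end{equation}
The operators that we need to estimate are
\begin{equation*}
\Theta_\tau=\Psi_\tau Z_\tau .
\end{equation*}
They are uniformly bounded, and $\Theta_\tau Z_\sigma=\Theta_\tau$ for all $\sigma\in\R$.

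\begin{lem}\label{lem:easy}
If $h\in\HH$, $\tau\neq0$ and $\sigma\in\R$, then
\begin{align}
\label{eqn:low}
\norm{\Theta_\tau T_\tau P_\infty h}&\leq C\norm{\Psi_\tau h},\\
\label{eqn:high}
\norm{\Theta_\tau(I-T_\tau)P_\sigma h}&\leq C(1+\abs{\sigma/\tau})\norm{\Psi_\tau h}.
\end{align}
\end{lem}

\begin{proof}
By the bound~\eqref{eqn:Cea}, $\norm{\Theta_\tau\psi}\leq\norm{\Psi_\tau\psi}+C\norm{\psi-P_\tau\psi}$ for all $\psi\in\HH$. If $\psi=T_\tau P_\infty h$, then $\psi-P_\tau\psi=(P_\infty-P_\tau)\psi$. On the set $\abs\xi\leq\abs\tau$, the symbol of $P_\infty-P_\tau$ is at most $Cq_\tau$ by the bounds \eqref{eqn:p:infinity} and~\eqref{eqn:q}. If $\psi=(I-T_\tau)P_\sigma h$, then $\psi-P_\tau\psi=(P_\sigma-P_\tau)\psi$. On the set $\abs\xi>\abs\tau$ we have $\delta_{\tau,\sigma}\leq\abs{\tau-\sigma}/\abs\xi\leq2(1+\abs{\sigma/\tau})q_\tau$, and we apply the bound~\eqref{eqn:p:difference}.
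\end{proof}

\section{\texorpdfstring{$\Theta_\tau$}{The Hodge projections}: square-function estimates}

All of our bounds on layer potentials will come from the following theorem.

\begin{thm}\label{thm:square}
If $h\in\HH$, then
\begin{equation*}
\sq{\Theta_\tau T_\tau h}+\sq{\Theta_\tau(I-T_\tau)h}\leq C\norm h .
\end{equation*}
\end{thm}

The proof is divided into three lemmas. The first replaces $\Theta_\tau T_\tau$ by a multiplication operator acting on dyadic averages.

\begin{lem}\label{lem:principal}
There is a measurable matrix-valued function $\Gamma_\tau(x)$ such that $\int_Q\abs{\Gamma_\tau}^2\leq C\abs Q$ whenever $\tau\in\mathcal I(Q)$, and such that
\begin{equation*}
\sq{\Theta_\tau T_\tau h-\Gamma_\tau E_\tau h}\leq C\norm h\qquad\text{for all }h\in\HH .
\end{equation*}
\end{lem}

The second provides test functions with any prescribed mean.

\begin{lem}\label{lem:test}
For every $Q$ and every $w\in\CC^{2N}$, there is a $b\in\HH$ with $b_Q=w$ and
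\begin{equation}\label{eqn:test}
\norm b^2+\int_{\abs\tau\geq1/\ell(Q)}\norm{\Theta_\tau T_\tau b}^2\,\frac{d\tau}{\abs\tau}\leq C\abs Q\,\abs w^2 .
\end{equation}
\end{lem}

The third converts test functions into a Carleson condition. It has nothing to do with the operator~$L$.

\begin{lem}\label{lem:recursion}
For each dyadic cube $R$, let $a_R$ be a positive semidefinite $d\times d$ matrix. Suppose that for every $Q$ and every $w\in\CC^d$ there is a $b\in L^2(Q;\CC^d)$ with $b_Q=w$ and
\begin{equation}\label{eqn:recursion:hypothesis}
\int_Q\abs b^2+\sum_{R\subseteq Q}\abs R\,\langle b_R,a_Rb_R\rangle\leq K\abs Q\,\abs w^2 .
\end{equation}
Then $\sum_{R\subseteq Q}\abs R\tr a_R\leq dK^2\abs Q$ for every $Q$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:square}, given the lemmas]
Define the $2N\times2N$ matrices
\begin{equation*}
a_R=\frac1{\abs R}\int_{\mathcal I(R)}\int_R\Gamma_\tau(x)^*\Gamma_\tau(x)\,dx\,\frac{d\tau}{\abs\tau}.
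\end{equation*}
If $b$ is as in Lemma~\ref{lem:test}, then by Lemma~\ref{lem:principal},
\begin{equation*}
\sum_{R\subseteq Q}\abs R\,\langle b_R,a_Rb_R\rangle
\leq\int_{\abs\tau\geq1/\ell(Q)}\norm{\Gamma_\tau E_\tau b}^2\,\frac{d\tau}{\abs\tau}\leq C\abs Q\,\abs w^2 .
\end{equation*}
Lemma~\ref{lem:recursion} therefore applies, and by Lemma~\ref{lem:Carleson},
\begin{equation*}
\sq{\Gamma_\tau E_\tau h}^2=\sum_R\abs R\,\langle h_R,a_Rh_R\rangle\leq\sum_R\abs R\,(\tr a_R)\abs{h_R}^2\leq C\norm h^2 .
\end{equation*}
A second use of Lemma~\ref{lem:principal} gives $\sq{\Theta_\tau T_\tau h}\leq C\norm h$ for all $h\in\HH$.

Next, $\Theta_\tau(h-Z_0h)=0$ and $Z_0=P_0Z_0$, so
\begin{equation*}
\Theta_\tau(I-T_\tau)h=\Theta_\tau(I-T_\tau)P_0Z_0h-\Theta_\tau T_\tau(h-Z_0h).
\end{equation*}
The first term on the right is controlled by the bound \eqref{eqn:high} with $\sigma=0$ and formula~\eqref{eqn:Psi}. The second is controlled by the estimate just proven.
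\end{proof}

\subsection{Proof of Lemma~\ref{lem:principal}}

Fix $\tau\neq0$ and $z\in\R^n$, and let
\begin{equation*}
\rho(x)=\exp\bigl(-\varepsilon(1+\tau^2\abs{x-z}^2)^{1/2}\bigr).
\end{equation*}
We claim that for some $\varepsilon\in(0,1/2]$ depending only on $m$, $n$, $\lambda$ and $\Lambda$,
\begin{equation}\label{eqn:weighted}
\norm{\rho\,\Theta_\tau h}\leq C\norm{\rho h}\qquad\text{for all }h\in\HH .
\end{equation}

Let $h=(X,Y)$, $H=\mat AX+Y$ and $Z_\tau h=(U,V)$. Write $U=\nabla^m_\tau u$ with $u\in W^2_m(\R^n)$, and let $v=\rho u$. For $1\leq j\leq m$ we have $\abs{\nabla^j\rho^{\pm1}}\leq C\varepsilon\abs\tau^j\rho^{\pm1}$, and for $0\leq j\leq m$ the array $(i\tau)^{m-j}\nabla^jv$ is part of $\nabla^m_\tau v$. By the Leibniz rule,
\begin{equation*}
\rho U=\nabla^m_\tau v+r_1,\qquad\rho^{-1}\nabla^m_\tau(\rho v)=\nabla^m_\tau v+r_2,\qquad
\norm{r_1}+\norm{r_2}\leq C\varepsilon\norm{\nabla^m_\tau v}.
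\end{equation*}
Since $V=H-\mat AU$ is orthogonal to $\nabla^m_\tau(\rho v)$,
\begin{equation*}
\langle\nabla^m_\tau v+r_2,\mat A(\nabla^m_\tau v+r_1)\rangle=\langle\nabla^m_\tau v+r_2,\rho H\rangle .
\end{equation*}
The bound \eqref{eqn:elliptic:tau} now gives $(\lambda-C\varepsilon)\norm{\nabla^m_\tau v}\leq C\norm{\rho H}$. We fix $\varepsilon$ so that $C\varepsilon\leq\lambda/2$. Then $\norm{\rho U}\leq C\norm{\rho H}$, and hence $\norm{\rho Z_\tau h}\leq C\norm{\rho h}$.

The operator $\Psi_\tau$ is convolution with $\pm\abs\tau^n(\nabla J)(\abs\tau x)$, where $J$ is the Bessel kernel of $(1-\Delta)^{-1}$. We have $\int e^{\abs x/2}\abs{\nabla J(x)}\,dx<\infty$ and $\rho(x)\leq e^{\abs\tau\abs{x-y}/2}\rho(y)$. So $\Psi_\tau$ is bounded on $L^2(\rho^2\,dx)$ by Young's inequality, and the claim follows.

By the bound~\eqref{eqn:weighted}, $\Theta_\tau$ extends by continuity to $L^2(\rho^2\,dx)$. This space contains the constants, and neither the space nor the extension depends on~$z$. Define
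\begin{equation*}
\Gamma_\tau(x)w=(\Theta_\tau w)(x),\qquad w\in\CC^{2N}.
\end{equation*}
We may take $\Gamma$ to be jointly measurable, since $\Theta_\tau w$ is the limit in $L^2_{\mathrm{loc}}$, as $r\to\infty$, of the functions $\Theta_\tau(\1_{B(0,r)}w)$, which are continuous in~$\tau$.

Let $\tau\in\mathcal I(Q)$, and take $z$ to be the center of~$Q$. For $x\in Q$ we have $\rho(x)\geq1/C$ and $\rho(x+y)\leq Ce^{-\varepsilon\abs\tau\abs y}$. The bound \eqref{eqn:weighted} for constants gives $\int_Q\abs{\Gamma_\tau}^2\leq C\abs Q$, and therefore
\begin{equation}\label{eqn:Gamma}
\norm{\Gamma_\tau E_\tau h}\leq C\norm{E_\tau h}.
\end{equation}
If $\psi\in W^2_1(\R^n;\CC^{2N})$, then by the bound \eqref{eqn:weighted} for $\psi-\psi_Q$ and Jensen's inequality,
\begin{align*}
\int_Q\abs{\Theta_\tau\psi-\Gamma_\tau\psi_Q}^2
&\leq C\norm{\rho\,(\psi-\psi_Q)}^2\\
&\leq C\abs\tau^n\int_Q\int_{\R^n}e^{-2\varepsilon\abs\tau\abs y}\,\abs{\psi(x+y)-\psi(x)}^2\,dy\,dx .
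\end{align*}
Sum over the cubes $Q$ with $\tau\in\mathcal I(Q)$ and use $\norm{\psi(\,\cdot+y)-\psi}\leq\abs y\,\norm{\nabla\psi}$. The result is
\begin{equation*}
\norm{\Theta_\tau\psi-\Gamma_\tau E_\tau\psi}\leq C\abs\tau^{-1}\norm{\nabla\psi}.
\end{equation*}
We apply this to $\psi=T_\tau h$, and we apply the bounds \eqref{eqn:Gamma} and~\eqref{eqn:E:high} to $(I-T_\tau)h$. Together they yield
\begin{equation*}
\norm{\Theta_\tau T_\tau h-\Gamma_\tau E_\tau h}^2\leq C\int_{\R^n}\min\biggl(\frac{\abs\xi^2}{\abs\tau^2},\frac{\abs\tau^{1/2}}{\abs\xi^{1/2}}\biggr)\abs{\widehat h(\xi)}^2\,d\xi .
\end{equation*}
Integration against $d\tau/\abs\tau$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:test}}

Let $\sigma=\nu/\ell(Q)$, where $\nu\geq1$ will be chosen below. Set
\begin{equation*}
\phi=T_\sigma(\1_Qw),\qquad\psi=Z_\sigma\phi,\qquad b=\phi-\psi+P_\infty\psi .
\end{equation*}
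All three functions are linear in $w$ and have norm at most $C\abs Q^{1/2}\abs w$, where $C$ does not depend on~$\nu$.

Since $\psi=P_\sigma\psi$, we have
\begin{equation*}
b-\1_Qw=(T_\sigma-I)(\1_Qw)+(P_\infty-P_\sigma)\psi .
\end{equation*}
The symbols of both multipliers are at most $C(\abs\xi/\sigma)^{1/4}$; for the second, see the bound~\eqref{eqn:p:infinity}. Integrate over $Q$, and use Plancherel's theorem and Lemma~\ref{lem:step}:
\begin{equation*}
\abs Q\,\abs{b_Q-w}\leq C\sigma^{-1/4}\norm{\abs\xi^{1/4}\widehat{\1_Q}}\,\bigl(\norm{\1_Qw}+\norm\psi\bigr)\leq C\nu^{-1/4}\abs Q\,\abs w .
\end{equation*}
We fix $\nu$ so that $\abs{b_Q-w}\leq\abs w/2$. The linear map $w\mapsto b_Q$ on $\CC^{2N}$ then has an inverse of norm at most~$2$. It is thus enough to prove the bound \eqref{eqn:test} for the function $b$ above, since we may afterwards replace $w$ by its preimage.

Because $\Theta_\tau(\phi-\psi)=0$,
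\begin{equation*}
\Theta_\tau T_\tau b=\Theta_\tau(I-T_\tau)P_\sigma\psi+\Theta_\tau T_\tau P_\infty\psi-\Theta_\tau(I-T_\tau)\phi .
\end{equation*}
Let $\abs\tau\geq1/\ell(Q)$, so that $\sigma\leq\nu\abs\tau$. By Lemma~\ref{lem:easy}, the first two terms have norm at most $C\nu\norm{\Psi_\tau\psi}$. The Fourier transform of $(I-T_\tau)\phi$ vanishes outside the set $\abs\tau<\abs\xi\leq\nu\abs\tau$, on which $q_\tau\geq1/(2\nu)$. So the third term has norm at most $C\nu\norm{\Psi_\tau\phi}$. The bound \eqref{eqn:test} now follows from formula~\eqref{eqn:Psi}. \qed

\subsection{Proof of Lemma~\ref{lem:recursion}}

Fix a small dyadic length $\ell_0$. We define positive definite matrices $G_R$, for $\ell(R)\geq\ell_0$, by induction on the size of~$R$. If $\ell(R)=\ell_0$, let $G_R=I$. Otherwise let
\begin{equation*}
B_R=2^{-n}\sum_{R'}G_{R'},\qquad G_R=(a_R+B_R^{-1})^{-1},
\end{equation*}
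where $R'$ runs over the $2^n$ children of~$R$.

We first show that $G_R\geq K^{-1}I$. Let $b$ be square integrable on $R$, and let $z=B_R^{-1}b_R$. Since $b_R$ is the mean of the vectors $b_{R'}$,
\begin{equation*}
\langle b_R,B_R^{-1}b_R\rangle
=2^{-n}\sum_{R'}\bigl(2\re\langle z,b_{R'}\rangle-\langle z,G_{R'}z\rangle\bigr)
\leq2^{-n}\sum_{R'}\langle b_{R'},G_{R'}^{-1}b_{R'}\rangle .
\end{equation*}
Thus
\begin{equation*}
\abs R\,\langle b_R,G_R^{-1}b_R\rangle\leq\abs R\,\langle b_R,a_Rb_R\rangle+\sum_{R'}\abs{R'}\,\langle b_{R'},G_{R'}^{-1}b_{R'}\rangle .
\end{equation*}
Start from any cube $Q$ with $\ell(Q)\geq\ell_0$ and iterate down to side length $\ell_0$, where $\abs R\,\abs{b_R}^2\leq\int_R\abs b^2$. We find that $\abs Q\,\langle b_Q,G_Q^{-1}b_Q\rangle$ is at most the left side of the bound~\eqref{eqn:recursion:hypothesis}. By hypothesis, then, $\langle w,G_Q^{-1}w\rangle\leq K\abs w^2$ for every $w$, as claimed.

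Next, from $G_R^{-1}-B_R^{-1}=a_R$ we get $B_R-G_R=G_Ra_RB_R=B_Ra_RG_R$. Substituting $B_R=G_R+B_Ra_RG_R$ in the middle expression gives
\begin{equation*}
B_R-G_R=G_Ra_RG_R+G_Ra_RB_Ra_RG_R\geq G_Ra_RG_R .
\end{equation*}
Since $\tr(G_Ra_RG_R)=\tr(a_RG_R^2)\geq K^{-2}\tr a_R$, we conclude that
\begin{equation*}
K^{-2}\abs R\tr a_R\leq\sum_{R'}\abs{R'}\tr G_{R'}-\abs R\tr G_R .
\end{equation*}
Sum over all $R\subseteq Q$ with $\ell(R)>\ell_0$. The right side telescopes to $d\abs Q-\abs Q\tr G_Q$, which is at most $d\abs Q$. Finally, let $\ell_0\to0$. \qed

\section{\texorpdfstring{$\D^{\mat A}$ and $\s^L$}{The layer potentials}: square-function estimates}

We now deduce Theorems~\ref{thm:rough} and~\ref{thm:regular} from Theorem~\ref{thm:square}. Each layer potential will be written in terms of Newton potentials of explicit functions, and so we begin by bounding these.

\subsection{A bound on the Newton potential}

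Let $M_\tau$ be the multiplier with symbol $\mu_\tau(\xi)=\abs\xi/(\abs\xi+i\tau)$.

\begin{lem}\label{lem:half}
Let $j\geq0$ be an integer and let $h\in\HH$. Let $w$ be the $\HH$-valued tempered distribution on $\R$ whose Fourier transform is $W_\tau=Z_\tau M_\tau^jh$. Then $w$ is a function on $t\neq0$, and
\begin{equation*}
\int_{t\neq0}\norm{w(t)}^2\,\abs t\,dt\leq C_j\norm h^2 .
\end{equation*}
\end{lem}

\begin{proof}
If $j\geq1$, then $\abs{\mu_\tau^j-\1_{\{\abs\xi>\abs\tau\}}}\leq2jq_\tau$ by the bound~\eqref{eqn:q}, and so
$\sq{M_\tau^jh-(I-T_\tau)h}\leq2j\norm h$. If $j=0$, then $M_\tau^j=T_\tau+(I-T_\tau)$. In both cases Theorem~\ref{thm:square} gives
\begin{equation}\label{eqn:W}
\sq{\Psi_\tau W_\tau}=\sq{\Theta_\tau M_\tau^jh}\leq C_j\norm h .
\end{equation}

We have $W_\tau-W_\sigma=Z_\tau(M_\tau^j-M_\sigma^j)h+(Z_\tau-Z_\sigma)M_\sigma^jh$. Also, $\abs{\mu_\tau}\leq1$ and $\abs{\mu_\tau-\mu_\sigma}=\delta_{\tau,\sigma}$. By the bounds \eqref{eqn:Cea} and~\eqref{eqn:p:difference},
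\begin{equation*}
\norm{W_\tau-W_\sigma}\leq C_j\norm{\delta_{\tau,\sigma}\widehat h}+C\norm{\delta_{\tau,\sigma}\widehat{W_\sigma}}.
\end{equation*}
For real $\kappa\neq0$, let
\begin{equation*}
\omega(\kappa)^2=\int_{-\infty}^\infty\norm{W_{\kappa\sigma}-W_\sigma}^2\,\frac{d\sigma}{\abs\sigma}.
\end{equation*}
If $1/2\leq\abs\kappa\leq1$, then $\delta_{\kappa\sigma,\sigma}\leq2\abs{1-\kappa}\,q_\sigma$, and so $\omega(\kappa)\leq C_j\abs{1-\kappa}\,\norm h$ by \eqref{eqn:Psi} and~\eqref{eqn:W}. The measure $d\sigma/\abs\sigma$ is invariant under dilations and reflection, so $\omega(\kappa\kappa')\leq\omega(\kappa)+\omega(\kappa')$. Hence $\omega(\kappa)\leq C_j\log(1/\abs\kappa)\norm h$ for $0<\abs\kappa\leq1/2$. By symmetry in $\tau$ and $\sigma$ and the substitution $\tau=\kappa\sigma$,
\begin{equation*}
\int_\R\int_\R\frac{\norm{W_\tau-W_\sigma}^2}{\abs{\tau-\sigma}^2}\,d\tau\,d\sigma
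=2\int_{-1}^1\frac{\omega(\kappa)^2}{(1-\kappa)^2}\,d\kappa\leq C_j\norm h^2 .
\end{equation*}

The Fourier transform of $(e^{-ist}-1)w$ is $W_{\tau+s}-W_\tau$, and we have just seen that this is square integrable in $\tau$ for almost every~$s$. Thus $w$ is locally square integrable on $t\neq0$, and for almost every $s$,
\begin{equation*}
\int_{t\neq0}\abs{e^{-ist}-1}^2\norm{w(t)}^2\,dt=\frac1{2\pi}\int_\R\norm{W_{\tau+s}-W_\tau}^2\,d\tau .
\end{equation*}
Integrate against $ds/s^2$ and use $\int_\R\abs{e^{-ist}-1}^2s^{-2}\,ds=2\pi\abs t$.
\end{proof}

For integers $k\geq0$, let $\theta_k(s)=s^ke^{-s}/k!$. If $X\in W^2_1(\R^n;\CC^N)$, define $\Ext_kX\in L^2(\R^{n+1};\CC^N)$ by
\begin{equation*}
\widehat{\Ext_kX}(\xi,t)=\1_{\{t>0\}}\,\abs\xi\,\theta_k(t\abs\xi)\,\widehat X(\xi).
\end{equation*}
Its Fourier transform in $t$ is $M_\tau^{k+1}X$. By Plancherel's theorem in $x$,
\begin{equation}\label{eqn:extension}
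\int_0^\infty\norm{\partial_t^l\Ext_kX(\,\cdot\,,t)}^2\,t\,dt\leq C_k\norm{\nabla^lX}^2,\qquad l=0,1.
\end{equation}

\begin{lem}\label{lem:Newton}
Let $X,Y\in W^2_1(\R^n;\CC^N)$ and let $u=\Pi^L(\mat A\Ext_kX+\Ext_kY)$. Then
\begin{equation*}
\int_{t\neq0}\norm{\nabla^m\partial_t^lu(\,\cdot\,,t)}^2\,\abs t\,dt\leq C_k\bigl(\norm{\nabla^lX}^2+\norm{\nabla^lY}^2\bigr),\qquad l=0,1.
\end{equation*}
\end{lem}

\begin{proof}
Let $h=(X,Y)$. By Lemma~\ref{lem:Z}, the Fourier transform in $t$ of $\nabla^mu$ is the first component of $Z_\tau M_\tau^{k+1}h$. Since $i\tau\mu_\tau=\abs\xi(1-\mu_\tau)$, that of $\nabla^m\partial_tu$ is the first component of $Z_\tau M_\tau^k\abs Dh-Z_\tau M_\tau^{k+1}\abs Dh$. Lemma~\ref{lem:half} applies to each of these terms.
\end{proof}

\subsection{The double layer potential}

Let $\arr f=\Tr_{m-1}\varphi$ with $\varphi\in C_0^\infty(\R^{n+1})$, and let $\varphi_j=\partial_t^j\varphi(\,\cdot\,,0)$. Define $F$ in $\R^{n+1}_+$ by
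\begin{equation*}
\widehat F(\xi,t)=e^{-t\abs\xi}\sum_{k=0}^{m-1}c_k(\xi)\frac{t^k}{k!},\qquad
c_k(\xi)=\sum_{j=0}^k\binom kj\abs\xi^{k-j}\,\widehat{\varphi_j}(\xi).
\end{equation*}
The first sum is the Taylor polynomial at $t=0$ of $e^{t\abs\xi}\widehat\varphi(\xi,t)$. Thus $F$ is smooth up to the boundary and $\partial_t^jF(\,\cdot\,,0)=\varphi_j$ for $j\leq m-1$, so $\Tr_{m-1}F=\arr f$.

Each array $\nabla^{m-1-j}\varphi_j$ is part of $\arr f$, and so $\abs\xi^{m-1-k}\abs{c_k}\leq C\sum_\gamma\abs{\widehat{f_\gamma}}$. Now $\widehat F=\sum_k\abs\xi^{-k}c_k\,\theta_k(t\abs\xi)$, and $\theta_k'=\theta_{k-1}-\theta_k$, where $\theta_{-1}=0$. Differentiating $m$ times, we obtain
\begin{equation*}
\1_+\nabla^mF=\sum_{k=0}^{m-1}\Ext_kX_k
\end{equation*}
for some arrays $X_k$ with $\abs{\widehat{X_k}}\leq C\sum_\gamma\abs{\widehat{f_\gamma}}$ pointwise. In particular $X_k\in W^2_1(\R^n)$ and $F\in\dot W^2_m(\R^{n+1}_+)$. By the definition~\eqref{dfn:D},
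\begin{equation*}
\nabla^m\D^{\mat A}\arr f=\sum_{k=0}^{m-1}\bigl(\nabla^m\Pi^L(\mat A\Ext_kX_k)-\Ext_kX_k\bigr)\qquad\text{for }t\neq0 .
\end{equation*}
Lemma~\ref{lem:Newton} and the bound \eqref{eqn:extension} give the bound \eqref{eqn:D:rough} when $l=0$, and the bound \eqref{eqn:D:regular} when $l=1$.

\subsection{The single layer potential}

Suppose first that each $\widehat{g_\gamma}$ is square integrable and compactly supported in $\R^n\setminus\{0\}$. Define $Y\in W^2_1(\R^n;\CC^N)$ by
\begin{equation*}
\widehat Y(\xi)=\sum_{\abs\gamma=m-1}\frac{\widehat{g_\gamma}(\xi)}{\abs\xi}\biggl(\sum_{j=1}^n\frac{i\xi_j}{\abs\xi}\,\arr e_{\gamma+\vec e_j}-\arr e_{\gamma+\vec e_{n+1}}\biggr).
\end{equation*}
Then $\norm Y\leq C\norm{\arr g}_{\dot W^2_{-1}(\R^n)}$ and $\norm{\nabla Y}\leq C\norm{\arr g}$. If $\varphi\in C_0^\infty(\R^{n+1})$, then
\begin{align*}
\langle\nabla^m\varphi,\Ext_0Y\rangle_{\R^{n+1}_+}
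&=\sum_{\abs\gamma=m-1}\int_{\R^n}\widehat{g_\gamma}(\xi)\int_0^\infty e^{-t\abs\xi}\,(\abs\xi-\partial_t)\overline{\widehat{\partial^\gamma\varphi}(\xi,t)}\,dt\,d\xi\\
&=\langle\Tr_{m-1}\varphi,\arr g\rangle,
\end{align*}
because the inner integrand is an exact derivative. This is the condition~\eqref{eqn:represent}, and so $\s^L\arr g=\Pi^L(\Ext_0Y)$. Lemma~\ref{lem:Newton} gives the bound \eqref{eqn:S:rough} when $l=0$, and the bound \eqref{eqn:S:regular} when $l=1$.

Such arrays $\arr g$ are dense in $\dot W^2_{-1}(\R^n)$ and in $L^2(\R^n)$, so $\s^L$ extends to both spaces with these bounds. The extensions agree with the definition \eqref{dfn:S} whenever it applies. To see this, let $\chi_r$ be the multiplier with symbol $\1_{\{1/r\leq\abs\xi\leq r\}}$. If $G$ satisfies the condition \eqref{eqn:represent} for $\arr g$, then $\chi_rG$ satisfies it for $\chi_r\arr g$, and $\chi_rG\to G$ in $L^2(\R^{n+1}_+)$ as $r\to\infty$. Hence $\s^L(\chi_r\arr g)\to\s^L\arr g$ in $\dot W^2_m(\R^{n+1})$.

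Theorems~\ref{thm:rough} and~\ref{thm:regular} are proven. \qed

\end{document}
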